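\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\restate}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Hg}{\mathrm H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\title[Poincar\'e duality complexes and fundamental triples]
{Poincar\'e duality complexes and fundamental triples: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baues and Bleile that, for $n\geq 3$, the functor sending a $\PD^n$--complex to its fundamental triple is full and reflects isomorphisms. The proof rests on the classical obstruction cocycle, works with any cell structure, and is the same in all dimensions. Since it constructs maps using duality in the source alone, it also applies to maps of arbitrary degree.
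\end{abstract}

\maketitle

\section*{Introduction}

A $\PD^n$--complex is a CW--complex which satisfies Poincar\'e duality with local coefficients, as a closed $n$--manifold does. Duality ties the cells of high dimension to those of low dimension. One may therefore hope to recover such a complex from a Postnikov section together with the image of the fundamental class.

In dimension $3$ the fundamental group suffices as Postnikov section, by work of Thomas \cite{Thomas}, Swarup \cite{Swarup} and Hendriks \cite{Hendriks}; another proof is in the appendix of Turaev's paper \cite{Turaev}. In dimension $4$, Hambleton and Kreck \cite{HK} used the $2$--type, under additional hypotheses. Baues and Bleile \cite{BB} settled the general case, and their theorem underlies later classifications such as \cite{BBH} and \cite{HKPR}.

The \emph{fundamental triple} of a $\PD^n$--complex records its $(n-2)$--type, its orientation character, and the image of its fundamental class in the homology of the $(n-2)$--type. This defines a functor $\tau_+$ from $\PD^n$--complexes and homotopy classes of degree $1$ maps to triples and morphisms which are onto on fundamental groups. Our subject is the main theorem on this functor, \cite[Theorem 3.1]{BB}.

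\restate{Theorem \ref{main}}{For every $n\geq 3$, the functor $\tau_+$ is full and reflects isomorphisms.}

\restate{Corollary \ref{classification}}{For $n\geq 3$, the isomorphism class of the fundamental triple is a complete invariant of the oriented homotopy type of a $\PD^n$--complex, and in particular of a closed connected $n$--manifold.}

The difficulty lies in fullness, where one must produce a map and control its degree. The proof in \cite{BB}, which is the only proof of the general statement known to us, begins with Wall's theorem \cite{Wall} splitting off a top cell from each complex. It analyses the boundary of that cell, builds a chain map and a homotopy, and realizes the chain map by the theory of homotopy systems \cite{Baues}. The case $n=3$ requires a further splitting lemma and a separate realization theorem for $\PD^3$--chain complexes.

We use neither Wall's theorem nor homotopy systems, and we distinguish no cases. The idea is to choose the $n$--th component of the chain map of the desired map $Y\to X$ first, regarding it as an $n$--cocycle $c$ on $Y$ with coefficients in the module $C_n(X)$. By duality, an $n$--dimensional cohomology class of $Y$ is the same thing as its value on $[Y]$. Hence there is a cocycle $c$ taking $[Y]$ to $[X]$. For the same reason, the composite of $c$ with the attaching map of the $n$--cells of $X$ is cohomologous to the obstruction cocycle of the given map of $(n-1)$--skeleta. Elementary obstruction theory then yields a map inducing $c$, which has degree $1$ by the choice of $c$.

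The tools are old. The obstruction theory, recalled with proof in Section \ref{chains}, is that of Eilenberg \cite{Eilenberg} and Olum \cite{Olum}, and obstruction theory is already the method of \cite{Hendriks} and \cite[Lemma 1.3]{HK}. Showing that a top obstruction vanishes by evaluating it on the fundamental class is a familiar device; see, for instance, \cite[Section 3]{BD}. Our correction on the $(n-1)$--cells is a geometric form of the chain level correction in \cite[Lemma 3.5]{BB}. For maps out of manifolds, Brunnbauer \cite[Section 2]{Brunnbauer}, following Hopf and Babenko, realizes a prescribed cellular cycle by transversality. What we add is the use of the cocycle $c$, which deals with existence and degree together. No result of \cite{BB} is used.

\section{Chain complexes and obstruction cocycles}\label{chains}

All CW--complexes have a single $0$--cell, which is the base point, and maps and homotopies are pointed. There is no restriction on the number or the dimension of the cells. We write $X^k$ for the $k$--skeleton of $X$ and $(C(X),d)$ for the cellular chain complex of the universal cover $\widehat X$. It consists of free left $\Z[\pi_1X]$--modules, and a cellular map $u$ induces $\pi_1(u)$--equivariant homomorphisms $C_k(u)$.

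For $k\geq 2$ we have $\pi_1X^k=\pi_1X$, and there is the Hurewicz homomorphism
\[
j:\pi_kX^k=\pi_k\widehat X^k\longrightarrow \Hg_k(\widehat X^k)\subseteq C_k(X).
\]
For $k\geq 3$ the relative Hurewicz theorem identifies $C_k(X)$ with $\pi_k(X^k,X^{k-1})$. The homotopy sequence of this pair becomes a natural exact sequence of modules
\begin{equation}\label{exact}
\pi_kX^k\xrightarrow{\ j\ }C_k(X)\xrightarrow{\ \partial\ }\pi_{k-1}X^{k-1}\xrightarrow{\ i_*\ }\pi_{k-1}X^k,
\end{equation}
where $i$ is the inclusion. On $C_k(X)$ we have $d=j\partial$. In particular, $\partial d=0$ on $C_{k+1}(X)$.

Let $u:Y^k\to Z$ be a map, where $k\geq 2$, and let $\pi_1Y$ act on $\pi_kZ$ through $\pi_1(u)$. Cochains are always understood to be equivariant. The \emph{obstruction cocycle} of $u$ is
\[
o(u)=u_*\partial:C_{k+1}(Y)\longrightarrow\pi_kZ.
\]
It is a cocycle because $\partial d=0$. Its value on a $(k+1)$--cell is the image under $u$ of the attaching map, so $u$ extends over $Y^{k+1}$ if and only if $o(u)=0$.

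\begin{lemma}\label{action}
For every cochain $b:C_k(Y)\to\pi_kZ$ there is a map $u+b:Y^k\to Z$ which agrees with $u$ on $Y^{k-1}$ and satisfies
\begin{equation}\label{obs}
o(u+b)=o(u)+bd.
\end{equation}
If $Z$ is a $k$--dimensional CW--complex and $u$ is cellular, then also
\begin{equation}\label{chain}
C_k(u+b)=C_k(u)+jb.
\end{equation}
\end{lemma}

\begin{proof}
Pinch a sphere off each $k$--cell $e$ and move it to the base point along a path specifying $e$ as a basis element of $C_k(Y)$. This gives a map
\[
\mu:Y^k\longrightarrow W=Y^k\vee\bigvee\nolimits_e S^k_e
\]
which is the identity on $Y^{k-1}$, sends the chain $e$ to $e+S^k_e$, and becomes homotopic to the identity when the spheres are collapsed. Let $u+b$ be $\mu$ followed by the map which is $u$ on $Y^k$ and represents $b(e)$ on $S^k_e$. Then \eqref{chain} is immediate.

Collapsing the spheres splits $\pi_kW$ as $\pi_kY^k\oplus\pi_k(W,Y^k)$. By the Hurewicz theorem in the universal cover, the second summand is free on the spheres, and we identify it with $C_k(Y)$. The properties of $\mu$ then say that $\mu_*=(\mathrm{id},j)$. Hence $(u+b)_*=u_*+bj$ on $\pi_kY^k$, and composing with $\partial$ gives \eqref{obs}.
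\end{proof}

As $u$ and $u+b$ agree on $Y^1$, they induce the same homomorphism of fundamental groups, even for $k=2$.

\section{$\PD^n$--complexes}\label{duality}

Let $\pi$ be a group, $\Lambda=\Z[\pi]$, and $\omega:\pi\to\Z/2\Z$ a homomorphism. A left $\Lambda$--module $M$ gives a right module $M^\omega$ by the rule $m\gamma=(-1)^{\omega(\gamma)}\gamma^{-1}m$ for $\gamma\in\pi$.

A \emph{$\PD^n$--complex} is a CW--complex $Y$ with a homomorphism $\omega_Y:\pi_1Y\to\Z/2\Z$ and a class $[Y]\in\Hg_n(Y,\Z^{\omega_Y})$ such that
\[
\cap[Y]:\Hg^r(Y,M)\longrightarrow\Hg_{n-r}(Y,M^{\omega_Y})
\]
is bijective for all integers $r$ and all left $\Z[\pi_1Y]$--modules $M$. In particular,
\begin{equation}\label{vanish}
\Hg^r(Y,M)=0\quad\text{for all $r>n$ and all $M$.}
\end{equation}
A map $h:Y\to X$ of $\PD^n$--complexes has \emph{degree $m$} if $\omega_X\pi_1(h)=\omega_Y$ and $h_*[Y]=m[X]$. The $\PD^n$--complexes and the maps of degree $1$ form the category $\mathbf{PD}^n_+$.

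\begin{remark*}
The definition in \cite{BB} also asks that $\pi_1Y$ be finitely presented, which we shall not need. It further includes a cellular approximation of the diagonal, whose choice does not affect the cap product on homology.
\end{remark*}

\begin{lemma}\label{evaluate}
Let $Y$ be a $\PD^n$--complex and let $y\in C_n(Y)$ be such that $1\otimes y$ represents $[Y]$. Let $\varphi:\pi_1Y\to\pi$ be a surjection with $\omega\varphi=\omega_Y$. For every left $\Lambda$--module $M$, with $\pi_1Y$ acting through $\varphi$, evaluation is a bijection
\[
\Hg^n(Y,M)\longrightarrow\Z^\omega\otimes_\Lambda M,\qquad [c]\longmapsto 1\otimes c(y).
\]
\end{lemma}

\begin{proof}
The group $\Hg_0(Y,M^{\omega_Y})$ is the quotient of $M$ by the relations $\varphi(\gamma)m=(-1)^{\omega\varphi(\gamma)}m$ for $\gamma\in\pi_1Y$. Since $\varphi$ is onto, this quotient is $\Z^\omega\otimes_\Lambda M$. The cap product of an $n$--dimensional cohomology class with an $n$--dimensional homology class is given by evaluation, so our map is $\cap[Y]$.
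\end{proof}

\section{Fundamental triples}\label{triples}

Fix $n\geq 3$. The \emph{$(n-2)$--type} $PX$ of a CW--complex $X$ is obtained by attaching cells of dimension at least $n$ so as to kill $\pi_k$ for all $k\geq n-1$. Thus the inclusion $p:X\to PX$ is the identity on $(n-1)$--skeleta, and $\pi_1PX=\pi_1X$. A map $h:Y\to X$ extends to a map $Ph:PY\to PX$, uniquely up to homotopy.

The objects of the category $\mathbf{Trp}^n_+$ are triples $(T,\omega,t)$, where $T$ is a CW--complex with $\pi_kT=0$ for $k\geq n-1$, $\omega:\pi_1T\to\Z/2\Z$ is a homomorphism, and $t\in\Hg_n(T,\Z^\omega)$. A morphism $(T',\omega',t')\to(T,\omega,t)$ is the homotopy class of a map $f:T'\to T$ such that $\pi_1(f)$ is onto, $\omega\pi_1(f)=\omega'$ and $f_*t'=t$. Maps of degree $1$ are onto on fundamental groups \cite{Browder}, so there is a functor
\[
\tau_+:\mathbf{PD}^n_+/\!\simeq\ \longrightarrow\mathbf{Trp}^n_+,\qquad X\longmapsto(PX,\omega_X,p_*[X]),\quad h\longmapsto Ph.
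\]

\begin{theorem}[Baues--Bleile]\label{main}
For every $n\geq 3$, the functor $\tau_+$ is full and reflects isomorphisms.
\end{theorem}

An isomorphism of fundamental triples is thus induced by a map of degree $1$, and that map is a homotopy equivalence. This gives

\begin{corollary}\label{classification}
For $n\geq 3$, the isomorphism class of the fundamental triple is a complete invariant of the oriented homotopy type of a $\PD^n$--complex, and in particular of a closed connected $n$--manifold.
\end{corollary}

The two assertions of Theorem \ref{main} are Lemma \ref{reflect} and the case $t=[X]$ of Lemma \ref{realize}. The first is the standard argument indicated in \cite{BB}, which we write out.

\begin{lemma}\label{reflect}
Let $h:Y\to X$ be a degree $1$ map of $\PD^n$--complexes such that $Ph$ is a homotopy equivalence. Then $h$ has a homotopy inverse of degree $1$.
\end{lemma}

\begin{proof}
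Identify the fundamental groups by means of $h$, and write $\Lambda$ for the group ring and $\omega$ for the orientation character. Since $p$ is the identity on $(n-1)$--skeleta, $h$ induces isomorphisms on homology and cohomology in degrees at most $n-2$, with any local coefficients. If $r\geq n-1$, then $n-r\leq 1\leq n-2$, and the formula
\[
h_*(h^*\alpha\cap[Y])=\alpha\cap[X],\qquad\alpha\in\Hg^{n-r}(X,\Lambda),
\]
shows that $h_*:\Hg_r(Y,\Lambda^\omega)\to\Hg_r(X,\Lambda^\omega)$ is bijective for these $r$ too. As $\Lambda^\omega$ is free of rank one, the lift $\widehat Y\to\widehat X$ of $h$ is a homology isomorphism. By Whitehead's theorem $h$ is a homotopy equivalence, and its inverse carries $[X]=h_*[Y]$ to $[Y]$.
\end{proof}

\begin{lemma}\label{realize}
Let $Y$ be a $\PD^n$--complex. Let $X$ be any CW--complex, with a homomorphism $\omega:\pi_1X\to\Z/2\Z$ and a class $t\in\Hg_n(X,\Z^\omega)$. For every morphism $f:\tau_+Y\to(PX,\omega,p_*t)$ in $\mathbf{Trp}^n_+$ there is a map $h:Y\to X$ with $Ph\simeq f$ and $h_*[Y]=t$.
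\end{lemma}

\begin{proof}
Take $f$ to be cellular, and let $u:Y^{n-1}\to X^{n-1}$ be its restriction to the $(n-1)$--skeleta. Put $\Lambda=\Z[\pi_1X]$, and let $\pi_1Y$ act on $\Lambda$--modules through the surjection $\pi_1(f)$. Choose $y\in C_n(Y)$ and $x\in C_n(X)$ such that $1\otimes y$ represents $[Y]$ and $1\otimes x$ represents $t$. By the surjectivity in Lemma \ref{evaluate}, for $M=C_n(X)$, there is a cocycle
\begin{equation}\label{cocycle}
c:C_n(Y)\longrightarrow C_n(X)\quad\text{with}\quad 1\otimes c(y)=1\otimes x.
\end{equation}

It suffices to construct a cellular map $h:Y\to X$ which agrees with $u$ on $Y^{n-2}$ and has $C_n(h)=c$. Indeed, $Ph$ and $f$ then agree on the $(n-2)$--skeleton of $PY$, so they are homotopic because $\pi_kPX=0$ for $k\geq n-1$. Moreover, $h_*[Y]=t$ by \eqref{cocycle}.

\smallskip
\emph{The $(n-1)$--cells.}
The homomorphism $\partial:C_n(PX)\to\pi_{n-1}X^{n-1}$ of \eqref{exact} extends that of $X$ and vanishes on boundaries. By naturality, $\partial C_n(fp)=o(u)$. Since $f_*p_*[Y]=p_*t$, the cycles $1\otimes C_n(fp)(y)$ and $1\otimes x$ are homologous in $\Z^\omega\otimes_\Lambda C(PX)$. Applying $1\otimes\partial$ and then \eqref{cocycle}, we find
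\[
1\otimes o(u)(y)=1\otimes\partial x=1\otimes\partial c(y)\quad\text{in }\Z^\omega\otimes_\Lambda\pi_{n-1}X^{n-1}.
\]
By the injectivity in Lemma \ref{evaluate}, for $M=\pi_{n-1}X^{n-1}$, the cocycles $o(u)$ and $\partial c$ are cohomologous. By \eqref{obs} there is therefore a cochain $a:C_{n-1}(Y)\to\pi_{n-1}X^{n-1}$ with
\[
o(u+a)=\partial c.
\]

\smallskip
\emph{The $n$--cells.}
As a map into $X^n$, the map $u+a$ has obstruction cocycle $i_*\partial c=0$, so it extends to $v:Y^n\to X^n$. By naturality, $\partial C_n(v)=o(u+a)=\partial c$. Since \eqref{exact} is exact and $C_n(Y)$ is free, $c-C_n(v)=jb$ for some cochain $b:C_n(Y)\to\pi_nX^n$. By \eqref{chain}, the map $w=v+b:Y^n\to X^n$ satisfies
\[
C_n(w)=c.
\]
If $Y$ is $n$--dimensional, we take $h=w$ and are done.

\smallskip
\emph{The remaining cells.}
We have $j\,o(w)=jw_*\partial=C_n(w)j\partial=cd=0$. Thus $o(w)$ is a cocycle with values in the submodule $\ker j$ of $\pi_nX^n$. By \eqref{vanish}, $o(w)=-b'd$ for a cochain $b':C_n(Y)\to\ker j$. Lemma \ref{action} shows that $w+b'$ extends over $Y^{n+1}$ and that still $C_n(w+b')=c$. For $k>n$, by \eqref{vanish} and \eqref{obs}, every map $Y^k\to X^n$ extends over $Y^{k+1}$ after a change on the $k$--cells alone. Induction on $k$ gives a map $h:Y\to X^n\subseteq X$ extending $w+b'$. It is cellular, agrees with $u$ on $Y^{n-2}$, and has $C_n(h)=c$.
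\end{proof}

\begin{remark*}
Let $X$ and $Y$ be $\PD^n$--complexes, and let $f:PY\to PX$ be onto on fundamental groups, with $\omega_X\pi_1(f)=\omega_Y$. Taking $t=m[X]$ in Lemma \ref{realize}, we see that $f$ is induced, up to homotopy, by a map $Y\to X$ of degree $m$ exactly when $f_*p_*[Y]=m\,p_*[X]$. The case $m=1$ gives the criterion of \cite[Corollary 3.3]{BB}.
\end{remark*}

\end{document}
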